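# Open manifolds with positive isotropic curvature and subquadratic curvature growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that a complete 4-manifold with uniformly positive isotropic curvature and bounded geometry is a possibly infinite connected sum of $S^4$, $\mathbb{RP}^4$ and quotients of $S^3\times\mathbb R$. We obtain such a decomposition when the curvature grows subquadratically and the injectivity radius decays at most polynomially. It fails under quadratic curvature growth. The result follows from a criterion in all dimensions $n\ge4$, which also allows the isotropic curvature to tend to zero.

## 1. Introduction

Let $\operatorname{iso}(x)$ be the minimum of
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}$$
over orthonormal four-frames at $x$. A metric has *positive isotropic curvature* (PIC) if $\operatorname{iso}>0$. We write $R$ for the scalar curvature and $\rho$ for the distance from a fixed point.

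### Known results

Closed PIC 4-manifolds were classified by Hamilton [Ha], Chen–Zhu [CZ] and Chen–Tang–Zhu [CTZ]. Brendle [B] proved pinching estimates and constructed Ricci flow with surgery for $n\ge12$, assuming there are no nontrivial incompressible space forms. Huang [Hu2] removed this assumption using orbifolds. After work of Z. Chen [Ch] and Cho [Cho], Brendle–Tsiamis [BT] extended the pinching estimates to all $n\ge5$.

For open manifolds, the best classification results I know are Huang's, for $n=4$ [Hu1] and $n\ge12$ [Hu3]. They assume
$$\operatorname{iso}\ge c>0,\qquad |Rm|\le C,\qquad \operatorname{inj}\ge c.$$
For uniformly positive scalar curvature in dimension three, bounded geometry can be removed by width estimates. Chow–Wang [CW] showed that the conjectured analogous width estimate for PIC is false.

### New results

**Theorem A.** *Let $(M,g)$ be a complete connected 4-manifold. Suppose that, for some $c>0$ and $k\ge0$,*
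$$\operatorname{iso}\ge c,\qquad |Rm|=o(\rho^2)\ \text{ as }\rho\to\infty,\qquad \operatorname{inj}\ge c(1+\rho)^{-k}.$$
*Then $M$ is diffeomorphic to a possibly infinite connected sum of copies of $S^4$, $\mathbb{RP}^4$ and manifolds $(S^3\times\mathbb R)/G$, where $G$ is a discrete group of isometries acting freely.*

As in [Hu1], connected sums are taken along countable graphs.

All our orbifolds have isolated singularities, modelled on $\mathbb R^n/\Gamma$ with $\Gamma$ acting freely on $S^{n-1}$. Suppose we cut $M$ along a locally finite family of disjoint two-sided hypersurfaces $S^{n-1}/\Gamma$ and attach cones $D^n/\Gamma$ by diffeomorphisms. We then call $M$ an *orbifold connected sum* of the resulting components.

**Theorem B.** *For each $n\ge4$ there is $C_n$ with the following property. Let $(M^n,g)$ be complete, connected and noncompact. Let $K\ge1$ be a nondecreasing function and $\sigma,\iota\in(0,1]$ nonincreasing functions such that, for every $b$,*
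$$|Rm|\le K(b)^2,\qquad \operatorname{iso}\ge\sigma(b),\qquad \operatorname{inj}\ge\iota(b)\qquad\text{on }\{\rho\le b\}.$$
*Assume that*
$$\limsup_{b\to\infty}\left(\int_0^b\frac{\sigma}{K}-C_n\log\frac{K(b)}{\sigma(b)\iota(b)}\right)=+\infty.\tag{1}$$
*Then $M$ is an orbifold connected sum of closed spherical orbifolds. If $n=4$, the conclusion of Theorem A holds.*

Condition (1) also holds in the following cases.

* $|Rm|\le C(1+\rho)^{2\alpha}$ and $\operatorname{iso}\ge c(1+\rho)^{-\beta}$, where $\alpha,\beta\ge0$ and $\alpha+\beta<1$, and $\operatorname{inj}\ge\exp(-o(\rho^{1-\alpha-\beta}))$.
* $g$ is PIC with bounded geometry, and $\rho\cdot\operatorname{iso}\to\infty$.

Thus all three of Huang's hypotheses are weakened. The curvature exponents are optimal.

**Theorem C.** *Let $n\ge4$. The manifold $S^{n-2}\times\mathbb R^2$ satisfies neither conclusion of Theorem B. For every $\alpha\in(0,1]$ it has a complete metric with*
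$$|Rm|\le C(1+\rho)^{2\alpha},\qquad \operatorname{iso}\ge c(1+\rho)^{\alpha-1},\qquad \operatorname{inj}\ge c(1+\rho)^{-\alpha}.$$
*For every $\beta>1$ it has a complete metric of bounded geometry with $\operatorname{iso}\ge c(1+\rho)^{-\beta}$.*

Taking $\alpha=1$ shows that $o(\rho^2)$ cannot be replaced by $O(\rho^2)$ in Theorem A.

Under bounded geometry only finitely many types of summand occur [Hu1]. This is false in our generality: attach the manifolds $S^3/\mathbb Z_j\times S^1$ to a round cylinder at sufficiently sparse points. I do not know whether the injectivity radius hypothesis can be dropped altogether.

### Method and inputs

We shrink the metric conformally on a distant annulus, slowly enough to preserve PIC. Ricci flow with surgery then disconnects the annulus in a very short time. A pseudolocality estimate shows that the metric on both sides barely changes, so the result can be glued back into $M$.

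The main external input is the Hamilton–Perelman surgery construction for PIC orbifolds, stated and localized in Section 3. For $n=4$ this construction is in [CTZ, Hu1]. For $n\ge5$ we use the preprint [Hu2]. Its dimension restriction comes only from the pinching estimate and is removed by the preprint [BT].

The pseudolocality argument follows Perelman [P1, §10], with ideas from Hein–Naber [HN] and Wang [W]. Lai [L] earlier passed conjugate heat flow through surgeries to prove pseudolocality for three-dimensional singular flows.

From now on, $c$ and $C$ denote positive constants depending only on $n$, unless stated otherwise. We write $\Box=\partial_t-\Delta$.

## 2. Cutoff functions and entropy

**Lemma 1.** *Let $F$ be a 1-Lipschitz function on a complete manifold. Suppose $|Rm|\le K^2$, with $K\ge1$, on the 1-neighbourhood of $\{0\le F\le1\}$. Then there is a smooth $[0,1]$-valued function $\eta$, equal to $0$ near $\{F\le0\}$ and to $1$ near $\{F\ge1\}$, with $|\nabla\eta|\le C$ and $|\nabla^2\eta|\le CK$.*

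*Proof.* Average $F$ against a normalized radial kernel of radius $c/K$. Do this in the local covers given by the exponential map, which have injectivity radius at least $c/K$. By Hessian comparison, the average $\tilde F$ satisfies $|\tilde F-F|\le1/10$, $|\nabla\tilde F|\le C$ and $|\nabla^2\tilde F|\le CK$. Compose it with a fixed function rising from 0 to 1 on $[1/3,2/3]$. ∎

For a compactly supported Lipschitz function $w$, write Perelman's entropy in homogeneous form:
$$\mathcal W(g,w,\tau)=\int\Big[\tau(4|\nabla w|^2+Rw^2)-w^2\log\frac{w^2}{\|w\|_2^2}-\Big(n+\frac n2\log4\pi\tau\Big)w^2\Big].$$
If $\sum\chi_i^2=1$, then
$$\mathcal W(g,w,\tau)\ge\sum_i\mathcal W(g,\chi_iw,\tau)-4\tau\int w^2\sum_i|\nabla\chi_i|^2.\tag{2}$$
Indeed, the difference of the two sides is
$$\sum_i\int\chi_i^2w^2\log\frac{\chi_i^2\|w\|_2^2}{\|\chi_iw\|_2^2},$$
and each term is nonnegative by Jensen's inequality.

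If $|Rm|\le\ell^{-2}$ and $\operatorname{inj}\ge\ell$ on the $\ell$-neighbourhood of $\operatorname{supp}w$, then
$$\mathcal W(g,w,\tau)\ge-C\big((\tau/\ell^2)^{1/3}+\tau/\ell^2\big)\|w\|_2^2.\tag{3}$$
To see this, use (2) to localize to harmonic charts of radius $a\ell$, in which $|g_{ij}-\delta_{ij}|\le Ca$ and $|\partial g|\le C/\ell$. Apply the Euclidean logarithmic Sobolev inequality to $\chi_iw(\det g)^{1/4}$. The total error is at most $C(a+\tau/(a\ell)^2)\|w\|_2^2$. Now take $a=\min\{c,(\tau/\ell^2)^{1/3}\}$.

An *$\varepsilon$-neck of scale $\ell$* is a region which, after scaling the metric by $\ell^{-2}$, is $\varepsilon$-close in $C^{[1/\varepsilon]}$ to the cylinder $S^{n-1}/\Gamma\times(-1/\varepsilon,1/\varepsilon)$ of scalar curvature 1. We fix a sufficiently small $\varepsilon=\varepsilon(n)$.

**Lemma 2.** *There are $A,\nu>0$, depending only on $n$, such that each of the following regions supports a function $w$ with $\|w\|_2=1$ and $\mathcal W(g,w,\tau)\le-\nu$ for some $\tau\le A\ell^2$:*

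1. *a relatively compact ball $B_t(x,A\ell)$ in an orbifold Ricci flow, where $|Rm|(x,t)=\ell^{-2}$ and the flow exists with $|Rm|\le4\ell^{-2}$ on $B_t(x,A\ell)\times[t-\ell^2/2,t]$;*
2. *an $\varepsilon$-neck of scale $\ell$.*

*Proof.* Scale so that $\ell=1$. Suppose the first assertion fails for sequences $A_i\to\infty$ and $\nu_i\to0$. The balls contain no singular point, since Gaussians concentrating at one have entropy tending to $-\log|\Gamma|$. The entropy lower bound gives noncollapsing [P1, §4].

By Shi's estimates, a subsequence converges smoothly to a complete nonflat manifold of bounded curvature on which $\mathcal W\ge0$ for all $w,\tau$. This is impossible by Perelman's rigidity argument [P1, §§3, 10]. Namely, run Ricci flow for a short time $\tau$ and take a conjugate heat kernel based at time $\tau$. Its entropy at time 0 is nonpositive. It vanishes only if the flow is a shrinking soliton with singular time $\tau$, and bounded curvature then forces flatness.

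For the second assertion, the round cylinder is a nonflat shrinking soliton. Its soliton density therefore has negative entropy, at $\tau=(n-1)/2$. This density depends only on the axial coordinate. Cut it off, and note that passing to the quotient lowers the normalized entropy by $\log|\Gamma|$. ∎

## 3. Ricci flow with surgery

### Pinching

We use the following form of the pinching theorems. For $n=4$ see [Ha, Sections B and D] and [CZ]. For $n\ge5$ see [B] and [BT].

Let $T>0$, and let $\mathcal K$ be a compact set of algebraic curvature tensors with $\operatorname{iso}>0$. There is a family $(\mathcal F_t)_{0\le t\le T}$ of closed convex $O(n)$-invariant sets, with $\mathcal K\subset\mathcal F_0$, having these properties:

* It is preserved by Hamilton's ODE, and by surgery on sufficiently small and precise necks.
* On it, $\operatorname{iso}\ge\theta(1+|Rm|)$ for some $\theta>0$.
* Membership implies the pinching assumption of the surgery construction in [CTZ, Hu1] for $n=4$, and in [B, Hu2] for $n\ge5$.

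### The localized construction

We use the version in which surgery is performed when $\max R$ reaches a threshold [BBM, Hu1, Hu2]. A flow with surgery is thus a finite sequence of smooth flows on closed orbifolds, over consecutive closed time intervals.

Our initial metric will be PIC only on part of the manifold. Let $(N,g_0)$ be closed, let $f_0:N\to\mathbb R$ be 1-Lipschitz, and put
$$P=\{|f_0|\ge7\},\qquad \Sigma=\{|f_0|=10\},\qquad O=\{|f_0|>10\}.$$
Assume $Rm(g_0)\in\mathcal F_0$ on $N\setminus O$, and fix $\Lambda>\max|Rm(g_0)|$. Call a flow with surgery *tame* if surgery does not touch $P$ and, at all times,
$$|Rm|\le\Lambda\ \text{ on }P,\qquad Rm\in\mathcal F_t\ \text{ on }\Sigma.\tag{4}$$

**Proposition 3.** *There are constants $r>0$ and $B\ge1$, depending on these data, with the following property. For arbitrarily small $h$ there is a tame flow with surgery starting at $g_0$, which can be continued up to time $T$ as long as (4) persists. It satisfies $R<r^{-2}$ on $P$ and the following.*

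**(S1)** *We have $R\ge\min\{0,\min R(g_0)\}$ and $|Rm|\le B(1+R_+)$. Outside $O$ the metric is PIC.*

**(S2)** *A point $x$ with $R(x)\ge r^{-2}$ satisfies $|\nabla R|^2\le BR^3$. It has a neighbourhood of diameter at most $BR(x)^{-1/2}$ on which $B^{-1}R(x)\le R\le BR(x)$. This neighbourhood is an $\varepsilon$-neck centred at $x$, or a cap containing an $\varepsilon$-neck which separates $x$ from the exterior, or a closed component.*

**(S3)** *At a surgery time, middle segments of finitely many disjoint necks of scale $h$ are replaced by pairs of caps $D^n/\Gamma$. A length at least $100nh$ of each neck is left unchanged on each side. Then some components with $R\ge r^{-2}$ are discarded.*

**(S4)** *Each new cap, together with its adjacent neck, has $R\ge h^{-2}/B$. Its $\Gamma$-cover has $|Rm|\le Bh^{-2}$ and, away from the open end, $\operatorname{inj}\ge h/B$. Moreover $|\Gamma|\le B$, and at most $Bh^{-n}$ necks are cut in total.*

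*Proof.* For globally PIC initial data this is the construction of [Hu1, §§4–5] and [Hu2]; see also [CTZ, §4] and the correction in [Hu3, §3]. Run the same construction while the flow is tame, taking $r^{-2}\gg\Lambda$ so that no surgery touches $P$. The curvature hypothesis enters that construction in three ways.

*Pinching.* The boundary of $N(t)\setminus O$ lies in $\Sigma$, where $Rm\in\mathcal F_t$. Hamilton's maximum principle therefore preserves $Rm\in\mathcal F_t$ on $N(t)\setminus O$ between surgeries. Surgery preserves it too. On $O$ we have $|Rm|\le\Lambda$. Together with the scalar maximum principle, this gives (S1).

*Arguments at large curvature.* These establish bounded curvature at bounded distance, existence of surgery necks, persistence of standard caps, canonical neighbourhoods, and noncollapsing below scale $r$. They use only parabolic neighbourhoods, of bounded size at the curvature scale, of points whose curvature is as large as we please.

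Such points and their backward worldlines lie outside $P$. By (4), the collar $\{7\le|f_0|\le10\}$ has width at least $3e^{-C\Lambda T}$ at all times. The neighbourhoods in question have diameters tending to zero as the curvature tends to infinity, so they miss $O$. Thus these arguments take place entirely where $Rm\in\mathcal F_t$, and apply unchanged.

*Noncollapsing at scales comparable to $r$ or larger.* This is Perelman's reduced volume argument [P2, 5.2–5.3], used for orbifolds in [CTZ, Lemma 4.5]. Besides the initial geometry, the derivative estimates at large curvature and the persistence of caps, it needs only the two inequalities in (S1). As in [P2], the lower bound for $R$ may be negative.

This yields the flow, with $r$ and the noncollapsing constant independent of $h$. Noncollapsing bounds $|\Gamma|$ for the surgery necks. Choose the removed segments long enough that each cut lowers the volume by at least $h^n/|\Gamma|$. By (S1) the volume grows at a bounded exponential rate between surgeries. This bounds the number of cuts. ∎

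### Heat flow through surgery

On the neck adjacent to a new cap, let $z$ be the axial coordinate in units of $h$. Normalize it to increase towards the cap, with the modification beginning at $z=20n$. Put $z=\infty$ on the caps and $z\le0$ away from these necks. We call $\{z\ge0\}$ the *surgery region*. Superscripts $\pm$ refer to the slices after and before surgery.

Solve $\Box f=0$ with initial value $f_0$. Since $\Box|\nabla f|^2=-2|\nabla^2f|^2$, the bound $|\nabla f|\le1$ persists between surgeries.

After a surgery, a minimizing geodesic between points of $\{z\le1\}$ cannot reach $z=20n$, because cross-sections have diameter at most $4nh$. Hence $f^-|_{\{z\le1\}}$ is 1-Lipschitz for the new distance. Let $f^+$ be any 1-Lipschitz extension, and continue. Thus $|\nabla f|\le1$ at all times.

Suppose $B_t(x,\ell)\times[t',t]$ misses the surgery regions, $|Rm|\le4\ell^{-2}$ there, and $t-t'\le\ell^2$. Then
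$$|f(x,t)-f(x,t')|\le C\ell.\tag{5}$$
To prove this, take a time-independent cutoff $\chi$ for the ball, equal to 1 on the half ball. Let $\bar f$ be the mean of $f$ with respect to $\chi\,dV$. Then $|f-\bar f|\le C\ell$ on the ball, and
$$\bar f'\int\chi=-\int\langle\nabla f,\nabla\chi\rangle-\int(f-\bar f)R\chi.$$
Bishop–Gromov comparison gives $|\bar f'|\le C/\ell$, and (5) follows.

The next lemma says that the total entropy lost in all surgeries tends to zero with $h$.

**Lemma 4.** *Fix $\bar Q$. Let $w$ be a Lipschitz function at time $\bar t$, with $\|w\|_2=1$, such that $R\le\bar Q$ and $f\ge4$ on its support. Then there is a function $w_0$ on $N$ such that*
$$\int w_0^2\le1,\qquad\int_{\{f_0\le3\}}w_0^2\le2\bar t,$$
*and, for $0<\tau\le1$,*
$$\mathcal W(g(\bar t),w,\tau)\ge\mathcal W(g_0,w_0,\tau+\bar t)-o(1).$$
*The error tends to zero as $h\to0$, uniformly in $w,\bar t,\tau$.*

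*Proof.* In this proof $C'$ denotes constants independent of $h$. Put $q=1/(nB)$, and choose an integer $k$ with $q(k-1)\ge n+3$. At each surgery time set
$$\varphi=\tfrac\pi2\min\{1,z_+\}^k.$$
Solve the conjugate heat equation $-\partial_tu=\Delta u-Ru$ backwards from $u(\bar t)=w^2$. At a surgery time put $u^-=u^+\cos^2\varphi$ on $\{z\le1\}$, and extend by zero. Let $w_0=\sqrt{u(0)}$. Then $\int u\le1$ at all times, and between surgeries
$$\frac d{dt}\int Fu=\int(\Box F)u.\tag{6}$$

*Concentration.* The function $F=((4-f)_+)^2$ satisfies $\Box F\ge-2$. At surgeries, $\int F^-u^-\le\int F^+u^+$. Since $\int Fu=0$ at time $\bar t$, we get $\int Fu\le2\bar t$ at time 0. This proves the second integral bound.

*Lost mass.* Let $\Phi$ be a function, positive on the range of $R$, with $\Phi'(x)=\max\{1,r^2x\}^q$. Where $R<r^{-2}$ we have $\Phi''=0$, so $\Box\Phi(R)\ge0$. Elsewhere (S2) gives
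$$\Box\Phi(R)=2\Phi'|Ric|^2-\Phi''|\nabla R|^2\ge\Phi'R^2(2/n-qB)\ge0.$$
By (6), $\int\Phi(R)u$ is nondecreasing between surgeries.

At the $j$th surgery time let $m_j=\int u^+\sin^2\varphi$. By (S4), $\int\Phi(R)u$ jumps upwards by at least $h^{-2-2q}m_j/C'$. It is nonnegative and its final value is at most $\Phi(\bar Q)$. Therefore
$$\sum_jm_j\le C'h^{2+2q}.\tag{7}$$

*Entropy.* Between surgeries, $\mathcal W(g(t),\sqrt u,\tau+\bar t-t)$ is nondecreasing by Perelman's formula. For terminal data with zeros, add a positive constant to $u$ and let it tend to zero.

At a surgery time apply (2) with the pair $\cos\varphi,\sin\varphi$. The cosine term is the entropy before surgery. For the sine term, apply (3) on the $\Gamma$-cover of each component of the surgery region. Passing to the quotient costs $\log|\Gamma|$ times the mass, so (S4) bounds this term below by $-C'h^{-2}m_j$.

Finally, $\sin\varphi\ge z^k$ for $0\le z\le1$. Treating $z\ge h^{q/2}$ and $z\le h^{q/2}$ separately gives
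$$|\nabla\varphi|^2\le C'h^{-2-q}\sin^2\varphi+C'h^{n+1}.$$
The loss at this time is thus at most $C'(h^{-2-q}m_j+h^{n+1})$, and is zero if no neck is cut. By (7) and (S4), the total loss is at most $C'(h^q+h)$. ∎

## 4. Cutting a band

**Proposition 5.** *There is $s_n>0$ with the following property. Let $(N^n,g_0)$ be a closed manifold and let $f_0$ be 1-Lipschitz. Suppose $0<s\le s_n$, $H\ge s^{-19}$, and:*

* **(a)** *$|Rm|\le s^{-22}$ and $\operatorname{inj}\ge s^{11}$ on $N$;*
* **(b)** *$|Rm|\le s^{-2}$ and $\operatorname{inj}\ge s$ on $\{|f_0|\ge1\}$;*
* **(c)** *$\operatorname{iso}\ge s$ on $\{|f_0|\le13\}$;*
* **(d)** *$R\ge H$ on $\{f_0^2<80n/H\}$.*

*Then there is a closed orbifold $N'$, obtained from $N$ by finitely many neck surgeries and removals of closed PIC components, all away from $\{|f_0|\ge7\}$, such that:*

1. *no component of $N'$ meets both $\{f_0\le-7\}$ and $\{f_0\ge7\}$;*
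2. *$N'$ has a metric which equals $g_0$ on $\{|f_0|\ge11\}$ and is PIC on the complement of that set.*

*Proof.* Put $T=2n/H\le2ns^{19}$ and
$$\mathcal K'=\{|Rm|\le s^{-3},\ \operatorname{iso}\ge s/4\}.$$
Running Hamilton's ODE backwards from $\mathcal K'$ for time at most $T$ changes a tensor by at most $Cs^{13}$. The tensors so obtained form a compact set with $\operatorname{iso}>0$. Choose $\mathcal F_0$ to contain this set and the curvature tensors of $g_0$ on $N\setminus O$. Then $\mathcal K'\subset\mathcal F_t$ for all $t\le T$.

Choose $t_*\in(0,T)$ such that the smooth flow exists on $[0,t_*]$ with $|Rm|\le1/t_*$. Set $\Lambda=1+1/t_*$, and take the flow of Proposition 3. The parameter $h$ is chosen last. In particular, no surgery occurs before $t_*$.

**Step 1. As long as the flow is tame, $|Rm|\le1/t$ and $|f-f_0|\le1/2$ on $P$.**

Work on a maximal initial time interval on which $|f-f_0|\le1$ on $P$. We claim that on this interval
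$$|Rm|\le1/t\quad\text{on }B_t(x,1),\text{ for every }x\in P.\tag{8}$$

Fix a large $Q_*>\Lambda$, depending on $r,B,T$ but not on $h$. If (8) fails at a time $t_0$, then $t_0>t_*$. By continuity on the ball there is a point $x_0$ with
$$1/t_0<Q_0:=|Rm|(x_0,t_0)\le Q_*,\qquad |f(x_0,t_0)|\ge5.$$
By symmetry, assume $f(x_0,t_0)\ge5$.

We select points $(x_i,t_i)$ with $|Rm|(x_i,t_i)=Q_i=4^iQ_0>1/t_i$. If $Q_i\ge Q_*$, stop. Otherwise, follow the closed ball $\bar B_{t_i}(x_i,AQ_i^{-1/2})$ backwards from time $t_i$ to time $t_i-1/(2Q_i)$. As long as $|Rm|\le4Q_i$ on it, it misses the surgery regions, since $h$ is small.

If $|Rm|$ never takes the value $4Q_i$ on this ball during that interval, stop. Otherwise let $(x_{i+1},t_{i+1})$ be a point where it does, at the latest possible time. Then $t_{i+1}\ge t_i/2$, so $Q_{i+1}>1/t_{i+1}$.

The process ends after finitely many steps. By (5) and the Lipschitz bound, the total change in $f$ along the selected points is at most
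$$C\sum_iQ_i^{-1/2}\le C\sqrt T.$$

If it ends with $Q_i<Q_*$, the first case of Lemma 2 applies. If it ends with $Q_i\in[Q_*,4Q_*]$, then (S1) shows that $x_i$ has a neighbourhood as in (S2). Components only merge in backward time, so the component of $x_i$ meets $P$. For large $Q_*$, this neighbourhood is therefore not a closed component. It has diameter at most $1/4$ and contains an $\varepsilon$-neck of scale at most $\sqrt T$. The second case of Lemma 2 then applies.

In both cases we obtain $w$, with $\|w\|_2=1$, and $\tau\le AT$, such that
$$\mathcal W(g(t_i),w,\tau)\le-\nu.$$
On the support of $w$ we have $f\ge4$ and $R\le CBQ_*$.

Take $w_0$ from Lemma 4. Choose $\chi_1^2+\chi_2^2=1$, with gradients bounded by $C$ and supports in $\{f_0\ge2\}$ and $\{f_0\le3\}$ respectively. Apply (3) to $\chi_1w_0$ with $\ell=s$, and to $\chi_2w_0$ with $\ell=s^{11}$. We have $\tau+t_i\le Cs^{19}$ and $\|\chi_2w_0\|_2^2\le2T$. Thus (2) gives
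$$\mathcal W(g_0,w_0,\tau+t_i)\ge-Cs^{17/3}-Cs^{-3}T-CT\ge-Cs^5.$$
If $s_n$ is small and then $h$ is small, this contradicts Lemma 4. This proves (8).

For $x\in P$, (8) and distance distortion allow us to apply (5) on $[t/2,t]$ with $\ell=\sqrt t$. Summing over dyadic intervals gives
$$|f(x,t)-f_0(x)|\le C\sqrt T<1/2.$$
The maximal interval is therefore the whole interval of tameness.

**Step 2. The flow is tame up to time $T$.**

We use B.-L. Chen's local estimate [C, Theorem 3.1]. It says that if the balls $B_t(x,\ell)$ are relatively compact, with $|Rm|\le\ell^{-2}$ initially and $|Rm|\le1/t$ afterwards, then $|Rm|(x,t)\le C\ell^{-2}$.

Apply this inside $P$ with $\ell=s$. The balls centred in $\{|f_0|\ge8\}$ stay in $P$, since under the bound $1/t$ distances shrink by at most $C\sqrt t$ [P1, 8.3]. We get $|Rm|\le Cs^{-2}$ on $\{|f_0|\ge8\}$.

Shi's estimate gives $|\nabla Rm|\le Cs^{-2}t^{-1/2}$ on $\{|f_0|\ge8.5\}$. Integrating in time, on this set we have
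$$|g(t)-g_0|\le Cs^{17},\qquad|\nabla^{g_0}g(t)|\le Cs^7.\tag{9}$$

The function $\operatorname{iso}$ is a minimum of linear functions of $Rm$. Hence $\Box\operatorname{iso}\ge-Cs^{-4}$ on this set, in the barrier sense. For $9\le|f_0(x)|\le12$, compare it on $B_0(x,s/2)$ with
$$s-C_1s^{-4}\big(d_0(x,\cdot)^2+C_2t\big).$$
By (9) and Hessian comparison, $|\Delta_{g(t)}d_0(x,\cdot)^2|\le C$. For suitable dimensional constants $C_1,C_2$, the displayed function is therefore a lower barrier. Consequently
$$\operatorname{iso}\ge s-Cs^{15}\ge s/2\qquad\text{on }\{9\le|f_0|\le12\}.\tag{10}$$

So the curvature on $\Sigma$ lies in the interior of $\mathcal K'$. By Step 1 and the choice of $t_*$, we also have $|Rm|\le\Lambda-1$ on $P$. Thus (4) cannot cease to hold, and the flow exists on $[0,T]$.

**Step 3. The scalar curvature becomes large on $\{f=0\}$.**

For $t<T$ set
$$Y=\Big(\frac1H-\frac t{2n}+\frac{f^2}{4n}\Big)^{-1},\qquad y=\Big(\frac{10}H-\frac{2t}n\Big)^{-1}.$$
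Since $\Box f=0$ and $|\nabla f|\le1$, we have $\Box Y\le Y^2/n$. Also $y'=2y^2/n$. Hence
$$\Box(Y-y)\le\tfrac2n(Y-y)^2,\qquad\text{while}\qquad\Box R\ge\tfrac2nR^2.$$
Initially $R\ge Y-y$. Where $f_0^2<80n/H$ this follows from (d). Elsewhere, (b) and (c) give
$$Y-y\le-H/20\le-Cs^{-2}\le R.$$

At $f=0$, the expression $Y-y$ tends to infinity as $t\to T$. Choose $T'<T$, independent of $h$, at which it exceeds $Br^{-2}$. On $[0,T']$ the function $Y$ is bounded independently of $h$. So for small $h$, (S4) gives $R\ge Y-y$ on every surgery region.

The maximum principle now gives $R\ge Y-y$ throughout $[0,T']$. In particular,
$$R(\cdot,T')\ge Br^{-2}\quad\text{on }\{f(\cdot,T')=0\}.\tag{11}$$

**Step 4. Separation.**

At time $T'$, consider the $10\varepsilon$-necks on which $R\ge r^{-2}$. They miss $P$. Call the part of such a neck with axial coordinate in $[-100n,100n]$ its *middle*. Choose a maximal family with disjoint middles. It is finite by compactness.

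By Step 1, every path from $\{f_0\le-7\}$ to $\{f_0\ge7\}$ contains a point where $f=0$. By (11), this point has a neighbourhood as in (S2) on which $R\ge r^{-2}$. The path leaves that neighbourhood, so it traverses a $10\varepsilon$-neck $U$ from end to end.

The middle of $U$ meets the middle of a chosen neck. The axial directions of the two necks nearly agree, since both approximate the lowest Ricci eigendirection. The central section of the chosen neck is therefore a graph over a cross-section of $U$, and the path meets it.

Cut all chosen necks in their middles. To do so, interpolate to the exact cylinder and attach rotationally symmetric convex caps modulo $\Gamma$. This preserves PIC because $\varepsilon$ is small. The resulting orbifold $N'$ satisfies the first conclusion.

**Step 5. Restoring the metric.**

Apply Lemma 1 to $|f_0|-10$, obtaining $\eta$ with $|\nabla\eta|\le C$ and $|\nabla^2\eta|\le C/s$. On $\{|f_0|\ge10\}$ replace the metric by
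$$\eta g_0+(1-\eta)g(T').$$

For a small symmetric tensor $k$, the $(0,4)$ curvature tensor of $g_0+k$ is affine in $(k,\nabla^2k)$, up to an error $O(|\nabla k|^2)$. By (9), the new curvature tensor is therefore
$$\eta Rm(g_0)+(1-\eta)Rm(g(T'))+O(s^7).$$
By (c), (9) and (10), it has $\operatorname{iso}\ge s/2-Cs^7>0$ on $\{10\le|f_0|\le11\}$. With (S1), this gives the second conclusion. The discarded components miss $P$, so they are PIC. ∎

## 5. Proofs of Theorems A and B

Assume (1) and fix a positive integer $a$. We will apply Proposition 5 inside an annulus $\{a<\rho<b\}$.

### The conformal change

Put $e_j=\sigma(j+2)/K(j+2)\le1$. Let $\eta_j$ be the cutoff from Lemma 1 for $\rho-j$. Consider finite sums
$$\psi=\vartheta\sum_jc_je_j\eta_j,\qquad|c_j|\le1.$$
The gradients of the $\eta_j$ have disjoint supports. So on $\{j\le\rho\le j+1\}$,
$$|\nabla^2\psi|+|\nabla\psi|^2\le C\vartheta\,\sigma(j+2).$$
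By the conformal change formula, we can fix $\vartheta=\vartheta(n)>0$ such that on this annulus
$$\operatorname{iso}(e^{-2\psi}g)\ge\tfrac12e^{2\psi}\sigma(j+2).\tag{12}$$

Set $C_n=20/\vartheta$. For a large integer $b$ and a small dimensional constant $c_*\le s_n$, put
$$s=c_*\frac{\sigma(b)\iota(b)}{K(b)},\qquad D=10\log\frac1s,\qquad a'=a+14,\qquad b'=b-18.$$
The function $\sigma/K$ is nonincreasing and at most 1. Hence (1) lets us choose $b$ with
$$\sum_{a'\le j<b'}e_j\ge2D/\vartheta+640n+2.$$

Split these indices into three consecutive blocks, with sums at least $D/\vartheta$, $640n$ and $D/\vartheta$. Choose the $c_j$ so that $\psi$ rises from 0 to $D$ on the first block, is constant on the second, and returns to 0 on the third. Then $0\le\psi\le D$, and $\psi$ is supported in $Z=\{a'\le\rho\le b'\}$.

Let $m$ be the first index of the middle block. Since $\sum k^{-2}<2$, some index $j=m+k-1$ in this block satisfies $k^2e_j\ge320n$. Put
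$$H=s^{-20}e_j\ge s^{-19},\qquad y_0=\sqrt{80n/H}.$$
Then $y_0<1$ and $y_0\le s^{10}k/2$. On $\{m\le\rho\le m+k\}$ the new metric is $s^{20}g$, and $R\ge\operatorname{iso}\ge H$ there.

On $Z$, let $f_0$ be $s^{10}(\rho-m-k/2)$ truncated to $[-y_0,y_0]$. Outside $Z$, continue it as a function of $\rho$ with slope 1, truncated at $\pm14$. It is 1-Lipschitz for $e^{-2\psi}g$, and
$$\{|f_0|\le13\}\subset\{a<\rho<b-4\}.$$
Condition (d) holds by construction, and (c) follows from (12).

### Closing the manifold

Let $N$ be the double of a smooth compact domain whose interior contains $\{\rho\le b\}$. Choose any metric $\bar g$ on $N$ equal to $g$ on that ball. Extend $f_0$, $\psi$ and $\eta_{b-3}$ by the constants 14, 0 and 1. Following the idea of conformal completion [Ho], set
$$v=1-\eta_{b-3}+\delta\eta_{b-3},\qquad g_0=v^{-2}e^{-2\psi}\bar g,$$
where $\delta>0$ is small. This does not alter the new metric on $\{\rho\le b-3\}$.

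On $\{\rho\le b\}$ we have $|\nabla v|\le C$ and $|\nabla^2v|\le CK(b)$. The conformal change formula gives
$$|Rm(g_0)|\le Ce^{2\psi}K(b)^2.$$
If $\rho(x)\le b-1$, the factor $ve^\psi$ varies by a bounded ratio on the $g$-ball about $x$ of radius $cv(x)\iota(b)/K(b)$. The resulting volume bound and the local injectivity radius estimate of [CGT] give
$$\operatorname{inj}_{g_0}(x)\ge ce^{-\psi(x)}\iota(b)/K(b).$$

On the rest of $N$ we have $g_0=\delta^{-2}\bar g$. For small $\delta$, its curvature there is at most 1 and its injectivity radius at least 1. Thus (a) and (b) hold if $c_*$ is small, and Proposition 5 applies.

### The decomposition

Regard $V=\{|f_0|<12\}$ as an annulus in $M$. Replace it by $V'=N'\setminus\{|f_0|\ge12\}$. The metric on $V'$ is PIC and agrees with $g$ on the inner and outer collars $\{11\le|f_0|<12\}$. No path in $V'$ joins these two collars.

Since $a$ was arbitrary, we can do this in a sequence of disjoint annuli $V_i$ tending to infinity. We obtain a PIC orbifold $X$. No component of $X$ crosses any $V_i'$, so every component is compact.

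We recover $M$ by restoring the discarded components and undoing the surgeries. Each reversed surgery is an orbifold connected sum. The gluing hypersurfaces can be made disjoint by the usual argument [BBM, Proposition 2.6]: at each step, shrink the cones to be removed towards their centres, and move regular centres off the hypersurfaces already present.

There are finitely many steps in each annulus, and they are supported away from its collars. The resulting family of hypersurfaces is therefore locally finite. Thus $M$ is an orbifold connected sum of closed PIC orbifolds.

Each closed PIC orbifold is a finite orbifold connected sum of spherical orbifolds. For $n=4$ this is [CTZ, Theorem 2.1]. For $n\ge5$ it is [Hu2, Theorem 1.3], with the pinching estimate of [BT] when $n<12$. This proves the first assertion of Theorem B.

### Dimension four

We argue as in [CTZ, §5] and [Hu1, §6]. A spherical 4-orbifold without singularities is $S^4$ or $\mathbb{RP}^4$. If it has isolated singularities, removing cone neighbourhoods of them leaves either $S^3/\Gamma\times[-1,1]$ or its quotient by a free isometric involution reversing the interval [CTZ].

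First glue these pieces along all hypersurfaces with $\Gamma\ne1$. Each piece has at most two boundary components, so they form cycles and finite or infinite chains. Diffeomorphic spherical 3-manifolds are isometric, and by [Mc] the gluing maps are isotopic to isometries. Each chain or cycle therefore has a complete metric locally isometric to $S^3\times\mathbb R$, and is a quotient $(S^3\times\mathbb R)/G$.

The remaining gluings are along 3-spheres. By Cerf's theorem they are ordinary connected sums. This proves Theorem B. ∎

In Theorem A the compact case is [CTZ]. Otherwise, take $\sigma$ constant, $K(b)=o(b)$, and $\iota(b)$ a constant multiple of $(1+b)^{-k}$. Then $(\log b)^{-1}\int_0^b\sigma/K\to\infty$, while the logarithmic term in (1) is $O(\log b)$. So Theorem B applies. ∎

## 6. Proof of Theorem C

We use conformal changes of $\mathbb H^2\times S^{n-2}$. This ansatz and the curvature computation below appear in Chow–Wang [CW, §3]. For $n=4$, Pacard's complete conformally flat metrics of constant positive scalar curvature on $S^4\setminus S^1$ [Pa] already show that uniform PIC alone does not imply the decomposition. Here we need explicit rates.

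For a conformally flat metric, $\operatorname{iso}$ is twice the sum of the four smallest eigenvalues of the Schouten tensor. The product metric $g_P$ on $\mathbb H^2\times S^{n-2}$ is conformally flat. Its Schouten tensor $S$ has eigenvalues $-\frac12,-\frac12,\frac12,\dots,\frac12$.

Let $v=e^\phi$ be a function on $\mathbb H^2$. The Schouten tensor of $v^2g_P$ is
$$S-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|\nabla\phi|^2g_P.$$
If $|\nabla\phi|$ and the operator norm of $\nabla^2\phi$ are at most $1/10$, the two hyperbolic eigenvalues remain the smallest. Then
$$\operatorname{iso}(v^2g_P)=-2v^{-2}(\Delta\phi+|\nabla\phi|^2)=-2v^{-3}\Delta v.\tag{13}$$

Let $d$ be the distance from a point of $\mathbb H^2$, and set $x=10+\log\cosh d$. This function is smooth, with
$$|\nabla x|\le1,\qquad0\le\nabla^2x\le g_{\mathbb H^2},\qquad\Delta x\ge1.$$
Take $v=x^{-\gamma}$, where $\gamma=\alpha/(1+\alpha)\in(0,\frac12]$. Then (13) applies and gives
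$$\operatorname{iso}=2x^{2\gamma}\Big(\frac{\gamma\Delta x}{x}-\frac{\gamma(\gamma+1)|\nabla x|^2}{x^2}\Big)\ge\gamma x^{2\gamma-1}.$$
The metric is complete, and $1+\rho$ is comparable to $x^{1-\gamma}$. Since $\log v$ has bounded first and second derivatives, $|Rm|\le Cx^{2\gamma}$ and $\operatorname{inj}\ge cx^{-\gamma}$. These are the asserted bounds.

For the last metric in Theorem C, take $v=1+x^{-\gamma}$ with $0<\gamma\le\min\{\frac12,\beta-1\}$. It has bounded geometry, and (13) bounds $\operatorname{iso}$ below by a positive multiple of $(1+\rho)^{-1-\gamma}$.

Suppose $S^{n-2}\times\mathbb R^2$ were an orbifold connected sum of closed orbifolds. A finite union of pieces would then be a compact domain $\Omega$, containing $S^{n-2}\times\{0\}$ in its interior and bounded by spherical space forms. Let $\theta$ be the angle on $\mathbb R^2$ and $\omega$ the volume form of $S^{n-2}$. Stokes' theorem gives
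$$\int_{\partial\Omega}d\theta\wedge\omega=\pm2\pi\operatorname{vol}(S^{n-2}).$$
But $H^1(\partial\Omega;\mathbb R)=0$, so $d\theta$ is exact on $\partial\Omega$ and the integral vanishes. This is a contradiction.

Finally, every connected sum in Theorem A has $H_2(\,\cdot\,;\mathbb Q)=0$ by Mayer–Vietoris, whereas $H_2(S^2\times\mathbb R^2;\mathbb Q)=\mathbb Q$. ∎

## References

[B] S. Brendle, *Ricci flow with surgery on manifolds with positive isotropic curvature*, Ann. of Math. 190 (2019).

[BBM] L. Bessières, G. Besson, S. Maillot, *Ricci flow on open 3-manifolds and positive scalar curvature*, Geom. Topol. 15 (2011).

[BT] S. Brendle, R. Tsiamis, *Ricci flow on manifolds with positive isotropic curvature in all dimensions*, arXiv:2610.02325.

[C] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009).

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

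[Ch] Z. Chen, *Manifolds with positive isotropic curvature of dimension at least nine*, arXiv:2410.21078.

[Cho] J. H. Cho, *Pinching cones for positive isotropic curvature in dimensions seven and eight*, arXiv:2608.26598.

[CTZ] B.-L. Chen, S.-H. Tang, X.-P. Zhu, *Complete classification of compact four-manifolds with positive isotropic curvature*, J. Differential Geom. 91 (2012).

[CW] T.-K. A. Chow, Y. Wang, *Rigidity and flexibility under positive isotropic curvature*, arXiv:2609.11702.

[CZ] B.-L. Chen, X.-P. Zhu, *Ricci flow with surgery on four-manifolds with positive isotropic curvature*, J. Differential Geom. 74 (2006).

[Ha] R. Hamilton, *Four-manifolds with positive isotropic curvature*, Comm. Anal. Geom. 5 (1997).

[HN] H.-J. Hein, A. Naber, *New logarithmic Sobolev inequalities and an ε-regularity theorem for the Ricci flow*, Comm. Pure Appl. Math. 67 (2014).

[Ho] R. Hochard, *Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below*, arXiv:1603.08726.

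[Hu1] H. Huang, *Four-orbifolds with positive isotropic curvature*, Comm. Anal. Geom. 23 (2015); arXiv:1107.1469.

[Hu2] H. Huang, *Compact manifolds of dimension n ≥ 12 with positive isotropic curvature*, arXiv:1909.12265.

[Hu3] H. Huang, *Open manifolds with uniformly positive isotropic curvature*, arXiv:2311.15825.

[L] Y. Lai, *Producing 3d Ricci flows with non-negative Ricci curvature via singular Ricci flows*, Geom. Topol. 25 (2021).

[Mc] D. McCullough, *Isometries of elliptic 3-manifolds*, J. London Math. Soc. 65 (2002).

[P1] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[P2] G. Perelman, *Ricci flow with surgery on three-manifolds*, arXiv:math/0303109.

[Pa] F. Pacard, *The Yamabe problem on subdomains of even-dimensional spheres*, Topol. Methods Nonlinear Anal. 6 (1995).

[W] B. Wang, *The local entropy along Ricci flow, Part B: the pseudo-locality theorems*, arXiv:2010.09981.
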